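\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\SoftOh}{\widetilde{O}}
\newcommand{\Os}{O^*}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{alg}[thm]{Algorithm}

\title{Coleman integration on curves in nearly quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a Las Vegas algorithm for Coleman integration on curves with good reduction whose running time is nearly quadratic in the number of coefficients of a plane model. For plane curves of degree $d$, this lowers the exponent of $d$ in the bound of Balakrishnan and Tuitman from $8$ to $4+\epsilon$, under weaker hypotheses on the model. The algorithm computes a single Frobenius-invariant differential in place of the matrix of Frobenius. In a range of precisions, it takes less time than writing that matrix down.
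\end{abstract}

\maketitle

\section{Introduction}

Coleman's $p$-adic integrals \cite{Col85a} are the basic tool of the effective Chabauty method \cite{Col85b}. They also detect torsion points and describe $p$-adic heights \cite{CG} and regulators \cite{CdS}. Inside a residue disk they are given by power series. The difficulty in computing them lies in passing from one disk to another, which is governed by Frobenius.

After work of Besser and de Jeu \cite{BdJ} on polylogarithms, Balakrishnan, Bradshaw and Kedlaya \cite{BBK} turned Kedlaya's point counting algorithm \cite{Ked} into an integration algorithm for hyperelliptic curves. Balakrishnan and Tuitman \cite{BT} did the same for general curves, starting from \cite{Tui}. Suppose that the curve has a plane model of degree $d_x$ in $y$ and $d_y$ in $x$, and let $m$ be the $p$-adic valuation of the class number of its reduction. By \cite[Proposition~5.4]{BT}, an integral between good points can be computed to precision $N-m$ in time
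\begin{equation}\label{eq:BT}
\SoftOh\bigl(p\,d_x^4d_y^2\,(N^2+d_xd_yN)\bigr).
\end{equation}
Since then, Best \cite{Best} has reduced the dependence on $p$ to $\sqrt p$ for hyperelliptic curves, and Cai and Keller \cite{CK} have extended the algorithm of \cite{BT} to finite extensions of $\QQ_p$. These algorithms for curves all compute the matrix $\Phi$ of Frobenius on cohomology and then solve a linear system with matrix $\Phi-I$.

We show that $\Phi$ is not needed. Our main result, Theorem~\ref{thm:main}, replaces \eqref{eq:BT} by an expected running time of
\begin{equation}\label{eq:new}
O\Bigl(\bigl(p\,d_xd_y\,(N^2+d_xd_y)\bigr)^{1+\epsilon}\Bigr)
\end{equation}
for any $\epsilon>0$. The output is always correct. For smooth plane curves of genus $g$, with $p$ and $N$ fixed, the cost drops from $g^4$ to $g^{2+\epsilon}$. It remains $g^{2+\epsilon}$ when $N$ grows to $\sqrt g$, at which point $\Phi$ has about $g^{5/2}$ digits. The plane model may be singular, no integral bases have to be supplied, and the conditions on the branch locus in \cite{BT} are dropped.

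The idea is to compute the differential $\omega$ that is fixed by Dwork's operator $\psi$ and has residues $\pm1$ at the disks of the two endpoints. All the integrals between these endpoints are sums of local residues involving $\omega$. The form is built from Coleman's norm operator \cite{Col79}, and the residue formula is a version of the reciprocity laws of \cite{Col89,CG}. Residue pairings were used algorithmically in \cite{BB,BEJ}. We find $\omega$ by $p$-adic lifting \cite{Dix}, with $\psi$ as a black box and the linear solver of \cite{EGGSV}. Black box methods were applied to fixed points of Frobenius in polynomial factorization \cite{KL}, and the Cartier operator was computed through power series in \cite{BCCD}. The work here is to reduce Coleman integration to an integral linear system of size $O(d_xd_y)$ whose operator can be applied in nearly linear time. For this we rely on the multipoint evaluation of Kedlaya and Umans \cite{KU}.

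We do not reach a bound that is linear in $d_xd_y$, which would be optimal, and our algorithm is exponential in $\log p$, as is that of \cite{BT}. We have not implemented it.

Section~\ref{sec:coh} introduces $\psi$ and its invariant forms. Section~\ref{sec:int} contains the residue formula and the algorithms. We bound pole orders and precision loss in Section~\ref{sec:prec}, prove the main theorem and compare it with other methods in Section~\ref{sec:cx}, and work out two examples in Section~\ref{sec:ex}.

\section{$p$-adic cohomology}\label{sec:coh}

Let $Q\in\ZZ_p[x,y]$ be monic of degree $d_x$ in $y$ and of degree at most $d_y$ in $x$, where $d_y\ge1$. Put $\delta=d_xd_y$ and $Q_y=\partial Q/\partial y$. A bar denotes reduction modulo $p$.

\begin{assump}\label{ass}
The polynomial $\bar Q$ is absolutely irreducible and separable in $y$. The smooth projective curves $X/\QQ_p$ and $\bar X/\FF_p$ defined by $Q$ and $\bar Q$ have the same genus $g$.
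\end{assump}

Let $\mathcal X$ be the normalization of $\PP^1_{\ZZ_p}$ in the function field of $X$. Its special fibre is integral, has arithmetic genus $g$ and is birational to $\bar X$. So $\mathcal X$ is smooth with special fibre $\bar X$. Let $J$ be the Jacobian of $\bar X$ and put $m=\ord_p\#J(\FF_p)$. We have $g<\delta$, and $m\le 3g$ by the Weil bound.

\begin{defn}
A point $P\in X(\QQ_p)$ is \emph{good} if $x(P)\in\ZZ_p$ and $Q_y(P)\in\ZZ_p^\times$.
\end{defn}

\begin{rem}
The hypotheses of \cite{BT} imply Assumption~\ref{ass}, and points that are good there are good here. We also allow the branch points of $x$ to collide modulo $p$, and $x$ to be wildly ramified on $\bar X$. Our $m$ equals $\ord_p\det(\Phi-I)$.
\end{rem}

Fix good points $P_0,P_1$ with distinct reductions $z_0,z_1$. For a closed point $z$ of $\bar X$, put
\[
e_z=\max(0,-\ord_z x),\qquad e'_z=\max(0,-\ord_z y),
\]
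\[
b_z=\ord_z\bar Q_y+d_ye_z+(d_x-1)e'_z\ \ge 0 .
\]
Counting points with their degrees, we have $\sum e_z=d_x$, $\sum e'_z\le d_y$ and $\sum b_z\le2\delta$. Let $x_z$ denote $x$ if $e_z=0$ and $1/x$ otherwise. On a branch of a plane curve $f(x,y)=0$ one has $\ord(dx)\le\ord(f_y)$. Applied in the charts of $\PP^1\times\PP^1$, this gives
\begin{equation}\label{eq:diff}
\ord_z(dx_z)\le b_z .
\end{equation}

We use the following function as a denominator. It has $O(\delta)$ zeros on $\bar X$, whereas the discriminant of $Q$ can have about $d_x\delta$.

\begin{lem}\label{lem:u}
Let $a=8d_y$. There is a nonzero $\bar u\in\FF_p[x,y]$ with $\deg_x\bar u\le a$ and $\deg_y\bar u<d_x$ that vanishes at $z_0,z_1$ and satisfies
\[
c_z:=\ord_z\bar u+ae_z\ \ge\ b_z+2d_ye_z+d_xe'_z\qquad\text{for all }z .
\]
\end{lem}

\begin{proof}
Any polynomial of these degrees has $c_z\ge-d_xe'_z$. So we are imposing at most $6\delta+2$ linear conditions on more than $8\delta$ coefficients.
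\end{proof}

Let $S$ be the set of $z$ with $c_z>0$. It consists of the poles of $x$ and the zeros of $\bar u$, it contains the zeros of $\bar Q_y$, and $\sum c_z\deg z=8\delta$. Lift $\bar u$ to $u\in\ZZ[x,y]$ with the same degree bounds.

Let $R$ be the unramified extension of $\ZZ_p$ with residue field $\FF_q$, where $q$ will be chosen in Section~\ref{sec:cx}. It serves only as a ring of scalars: all our operators are $R$-linear. Let $A$ be the $p$-adic completion of $R[x,y,1/u]/(Q)$, and let $\Omega=A\,dx$. The corresponding affinoid is the complement of the residue disks of $S$.

\begin{defn}\label{def:local}
For a closed point $z$, let $\ZZ_z$ be the unramified extension of $\ZZ_p$ with the residue field of $z$. Put $R_z=R\otimes\ZZ_z$ and let $B_z$ be the $p$-adic completion of $R_z((t))$. Choose a uniformizer $t$ of the completed local ring of $\bar X$ at $z$, and lift the expansion of $x_z$ to a series $\chi_z\in\ZZ_z[[t]]$. At $z_i$ we take $\chi_{z_i}=x(P_i)+t$. By Hensel's lemma, expansion at $z$ lifts uniquely to a homomorphism $A\to B_z$ with $x_z\mapsto\chi_z$. For a form $\xi$, let $\res_z\xi\in R_z$ be the coefficient of $dt/t$, and put $\Res_z\xi=\Tr_{R_z/R}\res_z\xi$.
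\end{defn}

Choose $\alpha\in R$ such that the fibre $x=\bar\alpha$ avoids $S$. As $A$ is formally \'etale over $R[x]$, it has a unique $R$-linear endomorphism $\phi$ that lifts the Frobenius morphism of $\bar X/\FF_p$ and satisfies
\[
\phi(x)=\alpha^p+(x-\alpha)^p .
\]
The ring $A$ is free over $\phi(A)$ with basis $1,x-\alpha,\dots,(x-\alpha)^{p-1}$.

\begin{defn}
Let $\Nm:A\to A$ be the norm along $\phi$. Let $\psi:\Omega\to\Omega$ be the trace on differentials along $\phi$, so that
\[
\psi\Bigl(\sum_{i=0}^{p-1}\phi(f_i)(x-\alpha)^i\,dx\Bigr)=f_{p-1}\,dx .
\]
\end{defn}

These maps extend to each $B_z$, and to the rings obtained by enlarging $S$. Modulo $p$, the operator $\psi$ is the $\FF_q$-linear extension of the Cartier operator of $\bar X$. Being a trace, it satisfies
\begin{equation}\label{eq:trace}
\psi(df/f)=d\Nm f/\Nm f,\qquad \Res_z(f\,\psi\xi)=\Res_z(\phi(f)\,\xi).
\end{equation}

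Write $\res=(\res_z)_{z\in S}$. Let $D\in\bigoplus_{z\in S}R_z$ have entry $1$ at $z_1$, entry $-1$ at $z_0$, and $0$ elsewhere.

\begin{prop}\label{prop:inv}\mbox{}
\begin{enumerate}
\item For every $k\ge1$, the $R$-module $\mathcal K_k$ of forms $\xi\in\Omega/p^k$ with $\psi\xi=\xi$ and $\res\xi=0$ has length at most $m$. The elements of $\mathcal K_1$ are regular on $\bar X$.
\item There is a unique $\omega\in\Omega[1/p]$ with $\psi\omega=\omega$ and $\res\omega=D$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f\in\FF_p(\bar X)^\times$. Enlarge $S$ so that $f$ lifts to a unit $\tilde f$ of $A$. Then $\Nm\tilde f\equiv\tilde f\bmod p$. The trace on functions vanishes modulo $p$, so $\Nm(1+p^jA)\subset1+p^{j+1}A$ for $j\ge1$. Hence $\Nm^j\tilde f$ converges to a unit $f_\infty$ that depends only on $f$. The form $\omega_f=df_\infty/f_\infty$ is fixed by $\psi$, reduces to $df/f$, and has residue $\ord_zf$ at every $z$. Moreover $\omega_{ff'}=\omega_f+\omega_{f'}$, and $\omega_f=0$ for constant $f$.

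(1) Let $r_1,r_2,\dots$ be a basis of $R$ over $\ZZ_p$. By Cartier's theorem, the rational forms on $\bar X$ fixed by the Cartier operator are the $df/f$. By induction on $k$, any $\xi\in\mathcal K_k$ is therefore congruent modulo $p^k$ to a sum $\sum r_i\omega_{f_i}$. Comparing residues at all closed points gives $\dv f_i=p^kE_i$ for some divisors $E_i$. Now the rule $[E]\mapsto\omega_f\bmod p^k$, where $\dv f=p^kE$, is a well-defined homomorphism on $J(\FF_p)[p^k]$. So $\mathcal K_k$ is contained in a quotient of $J(\FF_p)[p^k]\otimes R$. For $k=1$ the forms $df_i/f_i$ are regular.

(2) Let $n=\#J(\FF_p)$ and $\dv f=n(z_1-z_0)$. Then $f$ is a unit outside $S$, and we can take $\omega=\omega_f/n$. Uniqueness follows from (1).
\end{proof}

\section{Coleman integrals}\label{sec:int}

Call a form \emph{overconvergent} if it is analytic on a wide open neighbourhood of our affinoid. Such a neighbourhood meets each residue disk of $S$ in an annulus. We need the following facts.

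\begin{thm}[Coleman, Coleman--de Shalit]\label{thm:col}
Let $\eta$ be an overconvergent form with residue zero on every annulus. It has a canonical locally analytic primitive $F_\eta$, defined up to one additive constant. This primitive is analytic on each annulus, and on each residue disk to which $\eta$ extends. Up to constants, $F_\eta$ is linear in $\eta$, $F_{df}=f$ and $F_{\phi^*\eta}=F_\eta\circ\phi$.
\end{thm}

\begin{proof}
See \cite{Col85a} and \cite[\S2]{CdS}.
\end{proof}

The quotient of the space of these forms by the exact ones is the first rigid cohomology of $\bar X$. The eigenvalues of $\phi^*$ on it have complex absolute value $\sqrt p$.

Our integrands are the forms of the second kind
\begin{equation}\label{eq:eta}
\eta=\sum_{i=0}^{3d_y}\ \sum_{j=0}^{d_x-1}h_{ij}\,x^iy^j\,\frac{dx}{Q_y},\qquad h_{ij}\in\ZZ_p .
\end{equation}

\begin{rem}
Up to scalars, these include all regular forms and represent all of $H^1_{\rm dR}(X)$. Indeed, $2d_y(x)_\infty$ is nonspecial, so every class is represented by a form $\eta$ with poles bounded by $(2d_y+1)(x)_\infty$. Write $Q(x,Y)/(Y-y)=\sum\zeta_jY^j$. By Gauss's lemma, the poles of $\zeta_j$ are bounded by $d_y(x)_\infty$. The coefficient of $y^j\,dx/Q_y$ in $\eta$ is $\Tr(\zeta_j\eta)/dx$, which is thus a polynomial of degree less than $3d_y$.
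\end{rem}

Propositions~\ref{prop:shape} and~\ref{prop:order} below, whose proofs use no result of this section, show that the parameter $t$ of Definition~\ref{def:local} is a coordinate on the annulus at $z$, and that $\omega$ is overconvergent.

\begin{thm}\label{thm:res}
At $z\in S$, write $\omega=\sum_i\omega_it^i\,dt/t$ and put $G_z=\sum_{i\ne0}\omega_it^i/i$. Then every form \eqref{eq:eta} of the second kind satisfies
\[
\int_{P_0}^{P_1}\eta=\sum_{z\in S}\Res_z(G_z\,\eta).
\]
\end{thm}

\begin{proof}
For $\eta$ as in Theorem~\ref{thm:col}, put $L(\eta)=\sum_{z\in S}\Res_z(F_\eta\,\omega)$. By the residue theorem for wide opens \cite{Col89}, this is independent of the constant in $F_\eta$ and vanishes when $\eta$ is exact. By \eqref{eq:trace}, which extends by continuity to functions analytic on the annulus,
\[
L(\phi^*\eta)=\sum_z\Res_z\bigl((F_\eta\circ\phi)\,\omega\bigr)=\sum_z\Res_z(F_\eta\,\psi\omega)=L(\eta).
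\]
Since $\phi^*-1$ is invertible on cohomology, $L=0$.

Now let $\eta$ be as in the statement. Its residue on an annulus is the sum of its residues in the disk, hence zero. Write $\eta=\sum_{i\ne0}\eta_it^i\,dt/t$ and $F_\eta=\gamma_z+\sum_{i\ne0}\eta_it^i/i$. Then
\[
\res_z(F_\eta\,\omega)=\gamma_z\omega_0-\res_z(G_z\eta).
\]
At $z_i$, the parameter $t$ is a coordinate on the whole disk, it vanishes at $P_i$, and $\eta$ is regular. So $\gamma_{z_i}=F_\eta(P_i)$. The formula follows from $L(\eta)=0$ and $\res\omega=D$.
\end{proof}

It remains to find $\omega$ without knowing $\#J(\FF_p)$.

\begin{defn}
For $M\ge1$, let $V_M\subset\Omega$ be the free $R$-module of forms
\[
h\,\frac{dx}{u^MQ_y},\qquad h\in R[x,y],\quad\deg_xh\le aM+d_y,\quad\deg_yh<d_x .
\]
We store a form modulo $p^k$ as a \emph{level} $M$ and a numerator $h\bmod p^k$.
\end{defn}

The rank of $V_M$ is $O(M\delta)$. By Proposition~\ref{prop:order}, every element of $\Omega/p^k$ can be stored in this way. Modulo $p$, the operator $\psi$ preserves $V_M$ for $M\ge3$, and $\psi^j$ maps $V_M$ into $V_3$ once $2^j>M$.

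We make $1-\psi$ invertible by a perturbation of finite rank. The completion of $A$ along $x=\alpha$ is $E[[x-\alpha]]$, where $E=R[y]/(Q(\alpha,y))$. Let $\ev:\Omega\to E^{2d_y}\cong R^{2\delta}$ record the first $2d_y$ coefficients of a form in this expansion. For an integer $s$ and linear maps
\[
\Gamma_1:R^{2\delta}\to R^s,\qquad \Gamma_2:\bigoplus_{z\in S}R_z\oplus R^s\to V_3,
\]
put
\[
\lambda=(\res,\Gamma_1\ev),\qquad\Theta=1-\psi+\Gamma_2\lambda .
\]
We call $(\Gamma_1,\Gamma_2)$ \emph{admissible} if $\Theta$ is bijective on $V_3/p$, and assume this for now.

\begin{alg}[Solving $\Theta\xi=\eta$ modulo $p^k$, for $\eta$ of level $M$]\label{alg:lift}\mbox{}
\begin{enumerate}
\item If $k=1$, take the least $j$ with $2^j>M$ and put $\xi_1=\sum_{i<j}\psi^i\eta$. Then $\eta-\Theta\xi_1=\psi^j\eta-\Gamma_2\lambda\xi_1$ lies in $V_3/p$. Find $\xi_2\in V_3/p$ with $\Theta\xi_2=\eta-\Theta\xi_1$, and return $\xi_1+\xi_2$.
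\item Otherwise put $k'=\lceil k/2\rceil$. Recursively solve $\Theta\xi_1=\eta$ modulo $p^{k'}$, and lift the numerator of $\xi_1$ to precision $k$.
\item Recursively solve $\Theta\xi_2=(\eta-\Theta\xi_1)/p^{k'}$ modulo $p^{k-k'}$, and return $\xi_1+p^{k'}\xi_2$.
\end{enumerate}
\end{alg}

If $\Theta\xi=0$ in $\Omega/p$, then $\xi-\psi^j\xi\in V_3/p$ for all $j$. So $\xi\in V_3/p$, and hence $\xi=0$. Together with the algorithm, this shows that $\Theta$ is bijective on each $\Omega/p^k$, and so on $\Omega$. Put
\[
\Sigma=1-\lambda\Theta^{-1}\Gamma_2,
\]
and let $\Sigma_0$ be the restriction of $\Sigma$ to the summand $R^s$.

\begin{prop}\label{prop:schur}
The map $\Sigma_0$ is injective, and its elementary divisors $p^{\nu_1},\dots,p^{\nu_s}$ satisfy $\sum\nu_i\le m$. There is a unique $v\in R[1/p]^s$ with $\Sigma_0v=-\Sigma(D,0)$, and $\omega=\Theta^{-1}\Gamma_2(D,v)$. With $\nu=\max\nu_i$, both $p^\nu v$ and $p^\nu\omega$ are integral.
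\end{prop}

\begin{proof}
If $\psi\xi=\xi$, then $\xi=\Theta^{-1}\Gamma_2\lambda\xi$, and so $\Sigma\lambda\xi=0$. Conversely, if $\Sigma w=0$ and $\xi=\Theta^{-1}\Gamma_2w$, then $\lambda\xi=w$, and so $\psi\xi=\xi$. Thus $\lambda$ identifies $\ker(1-\psi)$ with $\ker\Sigma$, over $R[1/p]$ and modulo every $p^k$. It carries $\mathcal K_k$ onto the kernel of $\Sigma_0$ modulo $p^k$, and $\omega$ to a vector $(D,v)$. Now apply Proposition~\ref{prop:inv}, and note that $\Sigma(D,0)$ is integral.
\end{proof}

\begin{alg}[Computing the integrals from $P_0$ to $P_1$ to precision $N$]\label{alg:main}\mbox{}
\begin{enumerate}
\item Compute $u$, the set $S$ and the series $\chi_z$. Choose $\alpha$.
\item Find an admissible pair $(\Gamma_1,\Gamma_2)$.
\item Compute $\nu$, and the least $N'\ge1$ with $N'-\nu-\log_p(48\delta(N'+1))\ge N$.
\item Compute $p^\nu v$ and then $p^\nu\omega$ modulo $p^{N'}$, using Algorithm~\ref{alg:lift} for $\Theta^{-1}$.
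\item For $z\in S$, form the terms of $G_z$ with $|i|<6N'c_z$. With these truncations, return
\[
\ell_{ij}=\sum_{z\in S}\Res_z\Bigl(G_z\,x^iy^j\frac{dx}{Q_y}\Bigr)\qquad(0\le i\le3d_y,\ 0\le j<d_x).
\]
\end{enumerate}
\end{alg}

\section{Precision bounds}\label{sec:prec}

Precision means absolute $p$-adic precision. We first bound the growth of poles with the precision.

Fix $z\in S$. For $n\ge0$, let $\Lambda_n\subset B_z$ be the ring of series $\sum_{j\ge0}(p/t^n)^jf_j$ with $f_j\in R_z[[t]]$. It is $t$-adically complete. Modulo $p^k$, its elements have poles of order at most $n(k-1)$. We say that $\bar f$ has \emph{order} $j$ if it is $t^j$ times a unit of $(R_z/p)[[t]]$.

\begin{lem}\label{lem:hensel}\mbox{}
\begin{enumerate}
\item If $f\in\Lambda_n$ and $\bar f$ has order $j$, then $f\in t^j\Lambda_{n'}^\times$ for all $n'>n+j$.
\item Let $H\in\Lambda_0[Y]$ and $Y_0\in\Lambda_0$, or $H\in\Lambda_0[[Y]]$ and $Y_0\in t\Lambda_0$. Suppose that $H(Y_0)\equiv0\bmod p$, and that the reduction of $H'(Y_0)$ has order at most $n$, where $n\ge1$. Then Newton iteration converges quadratically in $\Lambda_{3n}$ to a root in $Y_0+pt^{-n}\Lambda_{3n}\subset Y_0+t^{2n}\Lambda_{3n}$.
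\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $f\in t^j\Lambda_0^\times+pt^{-n}\Lambda_n$, and $pt^{-n}\in t^{j+1}\Lambda_{n'}$.

(2) By (1), $H'(Y_0)\in t^j\Lambda_{3n}^\times$ with $j\le n$. So $H(Y_0)/H'(Y_0)^2$ lies in $pt^{-2n}\Lambda_{3n}\subset t\Lambda_{3n}$, and Hensel's lemma applies.
\end{proof}

\begin{prop}\label{prop:shape}
Drop the subscript $z$ and put $\Lambda=\Lambda_{6c}$. Then
\[
x\in t^{-e}\Lambda,\qquad y\in t^{-e'}\Lambda,\qquad u\in t^{c-ae}\Lambda^\times,
\]
\[
\frac{dx}{Q_y}\in t^{d_ye+(d_x-1)e'-c}\Lambda\,dt,\qquad\phi(t)\in t^p\Lambda_{3pc}^\times,
\]
and $t^ex\in\Lambda^\times$ if $e>0$. Moreover, $t$ is a coordinate on an annulus at the boundary of the residue disk.
\end{prop}

\begin{proof}
If $e=0$, then $x\in\Lambda_0$. Otherwise $1/x=\chi\in t^e\Lambda_{3c}^\times$ by Lemma~\ref{lem:hensel}(1). In both cases $dx\in t^{-2e}\Lambda\,dt$.

Let $H(Y)=t^{d_xe'}Q(x,t^{-e'}Y)$, multiplied by $\chi^{d_y}$ if $e>0$. It has coefficients in $\Lambda_0$. Modulo $p$ it has the root $t^{e'}y$, at which its derivative has order $b\le c$. So $y\in t^{-e'}\Lambda_{3c}$ by Lemma~\ref{lem:hensel}(2).

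It follows that $t^{ae+(d_x-1)e'}u$ and $t^{d_ye+(d_x-1)e'}Q_y$ lie in $\Lambda_{3c}$. Their reductions have orders $c+(d_x-1)e'\le2c$ and $b$. Lemma~\ref{lem:hensel}(1) and the inequality $b+2e\le c$ give the claims about $u$ and $dx/Q_y$.

The series $\phi(t)$ is the solution $Y\equiv t^p\bmod p$ of $\chi^\sigma(Y)=\phi(x_z)$, where $\sigma$ is the Frobenius of $\ZZ_z$. The right side lies in $\Lambda_0$. By \eqref{eq:diff}, the reduction of the derivative at $t^p$ has order at most $pc$. So $\phi(t)\in t^p+t^{2pc}\Lambda_{3pc}$.

Finally, let $t_0$ be a local coordinate on $\mathcal X$ lifting the chosen uniformizer, and write $x_z=\chi_0(t_0)$. Solving $\chi_0(t_0)=\chi(t)$ in the same way gives $t_0\in t+t^{2c}\Lambda_{3c}$. This is a change of coordinate on the annulus $0<\ord_pt<1/(3c)$.
\end{proof}

\begin{defn}
For an integer $M\ge0$, a form in $\Omega/p^k$ has \emph{pole order at most $M$} if its expansion lies in $t^{-Mc_z}(R_z/p^k)[[t]]\,dt$ for all $z\in S$.
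\end{defn}

\begin{prop}\label{prop:order}
Modulo $p^k$, the following hold.
\begin{enumerate}
\item The elements of $V_M$ have pole order at most $M+6k-5$.
\item A form of pole order at most $M$ lies in $V_{M'}$ for every $M'\ge M+6k-5$.
\item If $\xi$ has pole order at most $M$, then $\psi\xi$ has pole order at most $\lceil M/p\rceil+3(k-1)$.
\item A form fixed by $\psi$ has pole order at most $6k-5$.
\end{enumerate}
In particular, $\omega$ is overconvergent.
\end{prop}

\begin{proof}
(1) By Proposition~\ref{prop:shape}, $V_M$ maps into $t^{-(M+1)c}\Lambda\,dt$ at each $z\in S$.

(2) Let $\xi$ be the form and let $0\le j<d_x$. At $z\in S$, the function $y^ju^{M'}$, divided by $x^{aM'}$ if $e>0$, lies in $t^{(M'-1)c}\Lambda$. Modulo $p^k$ it is divisible by $t^{Mc}$, so its product with $\xi$ has a regular expansion. The trace along $x$ preserves regularity, because each $\chi_z$ is a power series. Hence
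\[
\tau_j=\Tr(y^ju^{M'}\xi)/dx
\]
is a polynomial in $x$ of degree less than $aM'$. Write $u^{M'}\xi=h\,dx/Q_y$ with $\deg_yh<d_x$. By partial fractions, $h(x,Y)/Q(x,Y)=\sum_{j\ge0}\Tr(y^jh/Q_y)Y^{-j-1}$. Therefore
\begin{equation}\label{eq:euler}
h(x,Y)=\text{the polynomial part in $Y$ of }\ Q(x,Y)\sum_{j<d_x}\tau_j(x)Y^{-j-1},
\end{equation}
and $\deg_xh\le aM'+d_y$.

(3) By \eqref{eq:trace}, the coefficient of $t^{-j-1}dt$ in $\psi\xi$ vanishes if $\phi(t)^j\xi$ is regular. Modulo $p^k$, the $t$-adic valuation of $\phi(t)^j$ is at least $pj-3pc(k-1)$. So the coefficient vanishes for $j\ge(\lceil M/p\rceil+3(k-1))c$.

(4) The least possible $M$ satisfies $M\le\lceil M/2\rceil+3(k-1)$, by (3).

By (4), the pole order of an integral multiple of $\omega$ grows at most linearly with $k$, which is overconvergence.
\end{proof}

\begin{prop}\label{prop:final}
For every form \eqref{eq:eta} of the second kind, the output of Algorithm~\ref{alg:main} satisfies
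\begin{equation}\label{eq:out}
\ord_p\Bigl(\int_{P_0}^{P_1}\eta-\sum_{i,j}h_{ij}\ell_{ij}\Bigr)\ge N .
\end{equation}
\end{prop}

\begin{proof}
Put $\xi=p^\nu\omega$. By Theorem~\ref{thm:res}, $p^\nu$ times the integral is the sum over $z\in S$ and $i\ne0$ of the traces of $\xi_i\eta_{-i}/i$. Here $\xi_i$ and $\eta_i$ are integral. We have $\eta\in t^{-2c}\Lambda\,dt$ by Proposition~\ref{prop:shape}. With Proposition~\ref{prop:order}(4), this shows that $p^k$ divides $\xi_i\eta_{-i}$ when $|i|\ge6kc$.

Since $c\le8\delta$, an omitted term with $6kc\le|i|<6(k+1)c$ has valuation at least $k-\log_p(48\delta(k+1))$. For $k\ge N'$, this bound is smallest at $k=N'$. The error in a retained term has valuation at least $N'-\log_p(48\delta N')$. Dividing by $p^\nu$ gives the claim.
\end{proof}

\section{Complexity analysis and comparison with other algorithms}\label{sec:cx}

We count bit operations on a random access machine. We write $\Os(f)$ for a cost that can be made $O(f\cdot(p\delta N)^\epsilon)$ for any fixed $\epsilon>0$. Let $q$ be the least power of $p$ above $(p\delta N)^C$, where $C$ is a large absolute constant. An operation in $R/p^k$ then costs $\Os(k)$. We freely use fast polynomial arithmetic, and the fact that a polynomial of degree $n$ over $\FF_{p^j}$ can be factored in expected time $\Os((nj)^2)$; see \cite{vzGG}.

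\subsection{Complexity analysis}

Fix $r$ and $\epsilon>0$. Kedlaya and Umans \cite[\S4, \S7]{KU} evaluate a polynomial over $R/p^k$ in $r$ variables, of degree less than $\beta$ in each, at $n$ points in time $O(((\beta^r+n)k\log q)^{1+\epsilon})$. They prove the same bound for the transposed linear map. Their reduction of modular composition to this problem gives the following.

\begin{lem}\label{lem:KU}
Consider finitely many rings whose elements are represented, to the required accuracy, by Laurent polynomials over $R/p^k$ in at most three variables. Suppose that the total size of these representations is $n'$, and that multiplication and reduction take quasi-linear time. Fix a point with at most three coordinates over each ring. A polynomial $h$ with exponents in a box of size $n$ can be evaluated at all these points in time $\Os((n+n')k)$. The transposed map has the same cost.
\end{lem}

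\begin{proof}
Let $\beta=\lceil(n+n')^\epsilon\rceil$ and write the exponents in base $\beta$. This expresses $h$ as $H(x,x^\beta,\dots,y,y^\beta,\dots)$, where $H$ has $r=O(1/\epsilon)$ variables and degree less than $\beta$ in each, and $\beta^r\le\beta^3n$. Compute these $r$ powers in each ring. Substituting their representatives into $H$, without reducing, gives Laurent polynomials of total size $O((r\beta)^3n')$. We obtain them by evaluating the representatives on grids of units that are distinct modulo $p$, evaluating $H$ at the resulting points, and interpolating. Then we reduce. The steps that follow the evaluation of $H$ are linear straight-line programs, so they can be transposed at the same cost.
\end{proof}

For the expansions at $z\in S$, we compute in $\Lambda$ modulo the ideal $(p^k,t^n)$, after factoring out the powers of $t$ in Proposition~\ref{prop:shape}. An element is represented by at most $n+6kc_z$ coefficients, and those of degree below $n-6kc_z$ are correct.

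\begin{prop}\label{prop:setup}
Step (1) of Algorithm~\ref{alg:main} takes expected time $\Os(\delta^2)$. This includes an approximation to $y$ at each $z\in S$ from which Newton iteration converges.
\end{prop}

\begin{proof}
Consider the closure of $\bar Q=0$ in $\PP^1\times\PP^1$. The points on it with $x=\infty$ or $\bar Q_y=0$ have total degree $O(\delta)$. We find them in time $\Os(\delta^2)$ by a resultant, greatest common divisors and factorization.

To parametrize the branches at such a point $o$, extend scalars to its residue field and move it to the origin of a chart with equation $f(x,y)$. Let $c-1$ be the intersection number of $f$ and $f_y$ at $o$. Then $\sum_o c\deg o=O(\delta)$. We resolve $o$ by blowing up. A germ is stored as a Weierstrass polynomial $f$ in $y$, of degree $r$ say, modulo $x^n$. We start with $n=6c$, at a cost of $\Os(\delta c\deg o)$.

If $r=1$, the germ is a branch with parameter $x$. Otherwise let $\mu\le r$ be its multiplicity, and blow up. The new equation is $x^{-\mu}f(x,xy)$, or $x^{-\mu}f(xy,x)$ at the one remaining point of the exceptional curve. It is known modulo $x^{n-\mu}$. Factoring the tangent cone gives the points of the strict transform on the exceptional curve. For each of them, pass to its residue field and lift the corresponding factor by Hensel's lemma to a Weierstrass polynomial. The degrees of these polynomials add up to $\mu$. A Hensel step for an approximate factor $f_1$ only requires the new equation modulo $f_1^2$. By Lemma~\ref{lem:KU}, with a generator of the old residue field as third variable, each new point costs $\Os(rc)$ operations in its residue field. So the blow-up costs $\Os(r\mu c)$ operations in the old field.

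Count all infinitely near points with their degrees over $o$. Then $\sum\mu(\mu-1)$ is the degree of the conductor, which is less than $c$. A point with $\mu=1$ is blown up at most once on each branch, since afterwards $r=1$, and there are at most $c$ branches. Hence $\sum\mu\le2c$ and $\sum\mu^2\le3c$. At $o$ itself $r\mu\le d_xd_y$, and over the other points $\sum r\mu\le\sum r^2\le\sum\mu^2$. So all the blow-ups above $o$ cost $\Os((\delta+c)c\deg o)$. The sum of $\mu$ times the degree over $\FF_p$, taken over all blow-ups, is $O(\delta)$. Thus factoring the tangent cones and constructing the residue fields cost $\Os(\delta^2)$ in total.

Substituting the branches back takes at most $\sum\mu\le2c$ steps on series of length $O(c)$, and gives them modulo $t^{4c}$. On each branch, $f_y$ and $dx$ vanish to order less than $c$. So after a change of uniformizer the truncated expansion of $x$ is exact, and Newton iteration for $y$ converges.

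Now Lemma~\ref{lem:KU} evaluates the linear conditions of Lemma~\ref{lem:u} in time $\Os(\delta)$. Wiedemann's algorithm \cite{Wie,KS} finds a nonzero solution $\bar u$ with an expected $\Os(\delta)$ evaluations and $\Os(\delta^2)$ further operations. The remaining zeros of $\bar u$ are found as at the start of the proof, and $x$ is unramified there. A random $\alpha$ avoids $S$ with high probability.
\end{proof}

\begin{prop}\label{prop:ops}
Let $\xi,\xi'$ be forms modulo $p^k$ of level at most $M$. In time $\Os(p\delta(M+k)k)$ we can compute
\begin{enumerate}
\item $\ev\xi$, and the expansions of $\xi$ at all $z\in S$ up to degree $O((M+k)c_z)$;
\item the numerators of $\xi+\xi'$ and $\psi\xi$, at any level $M'=O(M+k)$ allowed by Proposition~\ref{prop:order}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The expansions have total size $O(\delta(M+k))$. We find those of $y$ by Newton iteration at all points at once, first modulo $p$ and then as in Lemma~\ref{lem:hensel}. There are logarithmically many steps, each of which evaluates $Q$ and $Q_y$ by Lemma~\ref{lem:KU}. The same lemma evaluates $u$ and the numerator of $\xi$. The fibre $x=\alpha$ is treated in the same way.

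(2) Put $t=x-\alpha$ and $n=aM'$. Suppose that a form $\rho$ satisfies the hypothesis of Proposition~\ref{prop:order}(2) for $M'$, and that we know it in $E[[t]]\,dt$ modulo $t^n$. The coefficient of $t^{n-1-i}$ in $\tau_j$ is the value at $t^iy^j$ of the functional
\[
f\longmapsto\text{the coefficient of $t^{n-1}dt$ in }\Tr_{E/R}(fu^{M'}\rho).
\]
So one transposed evaluation gives all the $\tau_j$, and \eqref{eq:euler} gives the numerator of $\rho$. This handles sums and changes of level.

Next parametrize the fibre $x=\alpha^p$ by $E[[t']]$. Here $x=\alpha^p+t'$, and $y$ is the root of $Q$ whose constant term is congruent to $y^p\in E/p$. This is a parametrization because the relative Frobenius of the \'etale algebra $E/p$ is an isomorphism. In these coordinates $\phi$ is $t'\mapsto t^p$, so
\[
\psi\Bigl(\sum_i\xi_it^i\frac{dt}{t}\Bigr)=\sum_i\xi_{pi}\,t'^{\,i}\frac{dt'}{t'} .
\]
We expand $\xi$ modulo $t^{pn}$, which involves $O(p\delta M')$ coefficients in $R/p^k$. We keep every $p$-th term, and recover the numerator of $\psi\xi$ from the fibre $x=\alpha^p$ as above.
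\end{proof}

A \emph{scaled Cauchy matrix} is a matrix $(\gamma_i\gamma'_j/(\beta_i-\beta'_j))$, where the $\beta_i$ and $\beta'_j$ are all distinct modulo $p$. It can be applied to a vector in quasi-linear time. If the $\gamma_i,\gamma'_j$ are regarded as variables, its minors are nonzero multiples of distinct monomials.

\begin{prop}\label{prop:modp}
In expected time $\Os(p\delta^2)$ we can find an admissible pair of scaled Cauchy matrices, together with data from which any equation $\Theta\xi=\eta$ in $V_3/p$ can be solved in time $\Os(p\delta^{3/2})$. We always have $s\le4\delta$, and $s\le2m+1$ with probability at least $1-(2\delta)^{O(1)}/q$.
\end{prop}

\begin{proof}
Work over $\FF_q$, and first suppose that $s\ge\dim\mathcal K_1$. A nonzero regular form has fewer than $2\delta$ zeros, so $\ev$ is injective on $\mathcal K_1$. By the Cauchy--Binet formula, so is $\Gamma_1\ev$ for generic scalings. Then $(1-\psi,\lambda)$ is injective on $V_3/p$. The Cauchy--Binet formula applied to
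\[
\Theta=\begin{pmatrix}I&\Gamma_2\end{pmatrix}\begin{pmatrix}1-\psi\\ \lambda\end{pmatrix}
\]
writes $\det\Theta$ as a nontrivial linear combination of minors of $\Gamma_2$. So generic pairs are admissible.

Pad the matrix of $\Theta$ with an identity block to size $b^2$, where $b=O(\sqrt\delta)$, and multiply it on the left by a generic scaled Cauchy matrix. The product $B$ has nonzero leading principal minors, again by Cauchy--Binet. Let $\Delta$ be the block diagonal matrix with $b$ generic scalar blocks of size $b$. Put $B_1=\Delta B\Delta$, and let $w=(I_b,\dots,I_b)^T$ have size $b^2\times b$. By \cite[Theorem~2.1]{EGGSV}, the nonvanishing of these minors implies that
\[
K=(w,\ B_1w,\ \dots,\ B_1^{b-1}w)
\]
is invertible. So is the matrix $K'$ formed in the same way from $B_1^T$. Thus
\[
H=K'^{\,T}B_1K=\bigl(w^TB_1^{i+j+1}w\bigr)_{0\le i,j<b}
\]
is invertible, and $B_1^{-1}=KH^{-1}K'^{\,T}$. All the genericity conditions have degree $(2\delta)^{O(1)}$. By the Schwartz--Zippel lemma, random choices fail with probability at most $(2\delta)^{O(1)}/q$.

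By Proposition~\ref{prop:ops}, applying $B_1$ costs $\Os(p\delta)$. Computing the blocks of $H$ takes $2b^2$ applications. This block Hankel matrix has displacement rank $O(b)$. The randomized algorithm for structured inversion \cite{Kal} finds displacement generators of $H^{-1}$ in time $\Os(b^4)$, or reports failure, with the same type of bound on the failure probability when $H$ is invertible. After that, applying $H^{-1}$ costs $\Os(b^3)$. Applying $K$ or $K'^{\,T}$ takes $b$ applications of $B_1$. So each equation costs $\Os(p\delta^{3/2})$.

Success certifies admissibility. We try $s=1,2,4,\dots$, and stop increasing $s$ once $s\ge2\delta$. The bounds on $s$ follow from $\dim\mathcal K_1\le\min(m,g)$.
\end{proof}

\begin{prop}\label{prop:lift}
For $\eta\in V_3$, Algorithm~\ref{alg:lift} takes time $\Os(p\delta k^2+p\delta^{3/2}k)$ and returns a form of level $\Os(k)$.
\end{prop}

\begin{proof}
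By Proposition~\ref{prop:order}, an addition or an application of $\Theta$ modulo $p^k$ raises the level by $O(k)$, and Step (1) raises it by $O(1)$. So the total increase $I(k)$ in a call at precision $k$ satisfies
\[
I(k)\le I(\lceil k/2\rceil)+I(\lfloor k/2\rfloor)+O(k).
\]
All levels are therefore $O(k\log 2k)$. The precisions of the calls at a given depth of the recursion add up to at most $k$. By Proposition~\ref{prop:ops}, their operations on forms cost $\Os(p\delta k^2)$ in total. In addition there are $k$ equations in $V_3/p$, covered by Proposition~\ref{prop:modp}.
\end{proof}

Computing all of $\Sigma_0$ to full precision would cost an extra factor $s$. The next lemma avoids this.

\begin{lem}\label{lem:smith}
Let $T:R^s\to R^n$ be injective, with elementary divisors $p^{\nu_i}$ such that $\sum\nu_i\le m$. Suppose that $T$ can be applied modulo $p^k$ in time $k\kappa$ for $k\le2(N'+m)+1$, where $\kappa\ge ns$. Let $w\in R^n\cap T(R[1/p]^s)$ be given modulo $p^{N'}$. Then $\nu=\max\nu_i$ and $p^\nu T^{-1}w\bmod p^{N'}$ can be computed in time $\Os((N'+m+s)\kappa)$. The computation of $\nu$ uses no knowledge of $m$ or $N'$.
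\end{lem}

\begin{proof}
Call a family of vectors $v_i\in R^s$ \emph{settled} if $Tv_i=p^{\nu_i}\rho_i$, where the $\rho_i$ are integral and independent modulo $p$. For such a family we store each $\rho_i$ modulo $p^{\nu_i+1}$. We also store a set $I$ of rows on which the matrix $(\bar\rho_i)$ is invertible, and the inverse.

A combination $\sum y_i\rho_i$ can then be computed modulo $p^k$ in time $\Os(k\kappa)$. The terms with $\nu_i\ge k$ are read from storage. The sum of the others is $p^{-k}T(\sum p^{k-\nu_i}y_iv_i)$, which takes one application of $T$ modulo $p^{2k}$. Using the recursion of Algorithm~\ref{alg:lift}, we can therefore solve the following problem in time $\Os(k\kappa)$:
\begin{equation}\label{eq:task}
\text{given $\rho$, find $y$ with $\rho\equiv\textstyle\sum y_i\rho_i\pmod{p^k}$ in the rows $I$.}
\end{equation}

We build a settled basis of $R^s$ in rounds $k=1,2,4,\dots$. At the start of round $k$, we have a basis consisting of a settled family with $\nu_i<k$ and of \emph{active} vectors $v$ with $Tv\equiv0\bmod p^k$. For $k=1$, we get this by computing $T$ modulo $p$ and reducing its columns, in time $\Os(s\kappa)$. There are at most $m/k$ active vectors.

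For each active $v$, solve \eqref{eq:task} for $\rho=Tv/p^k$, and replace $v$ by $v-\sum p^{k-\nu_i}y_iv_i$. The new vectors $Tv/p^k$ vanish modulo $p^k$ in the rows $I$. Apply column elimination to them modulo $p^k$, with pivots of least valuation, and apply the same operations to the $v$. A column that becomes zero stays active. Any other column is $p^j\rho'$ with $j<k$. These $\rho'$ are independent modulo $p$ and vanish modulo $p$ in the rows $I$. So their vectors extend the settled family, with exponents $k+j<2k$. All of this needs the active vectors only modulo $p^{2k}$.

In one round, the instances of \eqref{eq:task} and the newly stored $\rho_i$ cost $\Os(m\kappa)$. The elimination costs $\Os(nsm)$, and updating the inverse costs $\Os(ns^2)$. No vector is active once $k>m$. The exponents of the resulting settled basis are those of the elementary divisors, which gives $\nu$.

The $\rho_i$ span a direct summand of $R^n$, so $w=\sum y_i\rho_i$ with $y_i\in R$. We find the $y_i$ modulo $p^{N'}$ from \eqref{eq:task}, and return $\sum p^{\nu-\nu_i}y_iv_i$.
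\end{proof}

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there is a Las Vegas algorithm with the following properties. Its input is a prime $p$, a polynomial $Q$ satisfying Assumption~\ref{ass}, two good points $P_0,P_1\in X(\QQ_p)$ and an integer $N\ge1$. Its output is a list of numbers $\ell_{ij}\in\QQ_p$ such that
\[
\int_{P_0}^{P_1}\eta\equiv\sum_{i,j}h_{ij}\ell_{ij}\pmod{p^N}
\]
for every form \eqref{eq:eta} of the second kind. Its expected running time is
\[
O\Bigl(\bigl(p\,d_xd_y\,((N+m)^2+d_xd_y)\bigr)^{1+\epsilon}\Bigr),\qquad m=\ord_p\#J(\FF_p).
\]
\end{thm}

\begin{proof}
Suppose first that $P_0$ and $P_1$ have distinct reductions, and run Algorithm~\ref{alg:main}. It is correct by Proposition~\ref{prop:final}. Its output lies in $R[1/p]$, and a $\ZZ_p$-linear retraction $R\to\ZZ_p$ moves it to $\QQ_p$ while preserving \eqref{eq:out}.

Steps (1) and (2) cost $\Os(p\delta^2)$, by Propositions~\ref{prop:setup} and~\ref{prop:modp}. We have $N'=O(N+m+\log\delta)$. Suppose that $s\le2m+1$. By Propositions~\ref{prop:schur}, \ref{prop:ops} and~\ref{prop:lift}, Lemma~\ref{lem:smith} applies to $\Sigma_0$ with
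\[
n=O(\delta),\qquad\kappa=\Os\bigl(p\delta(N+m)+p\delta^{3/2}\bigr).
\]
So Steps (3) and (4) cost $\Os((N+m)\kappa)$. A larger $s$ multiplies this cost by at most $(2\delta)^{O(1)}$. For large $C$, that event is too rare to affect the expectation.

In Step (5) we expand $p^\nu\omega$ by Proposition~\ref{prop:ops}, integrate term by term and clear denominators. One transposed evaluation as in Lemma~\ref{lem:KU} then gives all the $\ell_{ij}$. The total cost is
\[
\Os\bigl(p\delta^2+p\delta^{3/2}(N+m)+p\delta(N+m)^2\bigr),
\]
and the middle term is the geometric mean of the other two.

If the reductions coincide, put $t=x-x(P_0)$. The integral is then the residue of $\eta\sum_{i\ge1}t(P_1)^it^{-i}/i$. Only $O(N)$ terms matter, and one transposed evaluation suffices.
\end{proof}

\begin{rem}
The basis forms of \cite{BT} have no finite poles, and can be written as $h\,dx/Q_y$ with $\deg_xh=O(\delta)$. To allow $\deg_xh\le n$ in \eqref{eq:eta}, it is enough to keep $ne_z$ more terms of $G_z$ and to increase $N'$ by $O(\log n)$. The extra cost is $\Os(d_xn(N+m))$. For $n=O(\delta)$ and $d_x\le d_y$, this is within the bound of the theorem.
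\end{rem}

\begin{rem}
Goodness of $P_i$ was used only to have a coordinate on its disk that vanishes at $P_i$, and to know that $\eta$ is regular there. For any other endpoint in $X(\QQ_p)$, suppose that we are given the expansions of $x$ and $y$ in such a coordinate on $\mathcal X$, and use them in Definition~\ref{def:local}. The theorem then holds for the forms that are regular on the disks of the endpoints. No ramified extension is needed. In \cite{BT}, finite bad endpoints make the running time quadratic in $p$.
\end{rem}

\subsection{Comparison with other algorithms}

Replacing $N$ by $N-m$ in Theorem~\ref{thm:main} gives \eqref{eq:new}. Up to the exponent $\epsilon$, this is smaller than \eqref{eq:BT} by a factor of at least $d_x^3d_y$ for all values of the parameters. For smooth plane curves of degree $d$, the forms $x^iy^j\,dx/Q_y$ with $i+j\le d-3$ are a basis of the regular forms, and the $\ell_{ij}$ are their integrals.

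For hyperelliptic curves, \cite[Proposition~20]{BBK} gives $\SoftOh(pg^2N^2+g^3N\log p)$, and our bound is $\Os(pg(N^2+g))$. The algorithm of Best \cite{Best}, for $p$ large compared with $gN$, takes time $\SoftOh(g^\theta\sqrt p\,N^{5/2}+g^4N^4\log p)$, where $\theta$ is an exponent for matrix multiplication. It remains faster than ours when $p$ is large enough. Caruso, Mezzarobba, Takayama and Vaccon \cite{CMTV} evaluate solutions of a fixed differential equation within a disk of convergence in time quasi-linear in $N$. For tiny integrals on a fixed curve over $\QQ$, this is better than our dependence on $N$.

One can also integrate by multiplying $P_1-P_0$ by $\#J(\FF_p)$ in the Jacobian. That first requires the order, which costs $\SoftOh(p\,d_x^6d_y^4)$ with the algorithm of \cite{Tui}. In our approach the order appears only in the existence proof for $\omega$.

The input and output have about $\delta(N+m)$ digits, so one could hope for a bound linear in $\delta$. The term $p\delta^2$ comes entirely from computations modulo $p$. The main one is solving a linear system built from the Cartier operator, and we do not know how to do this in subquadratic time.

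\section{Examples}\label{sec:ex}

In both examples $R=\ZZ_p$ and $\phi(x)=x^p$. They were computed by hand.

\subsection{The projective line}

Let $x(P_0)=0$ and $x(P_1)=b\in\ZZ_p^\times$, and let $\zeta$ be the Teichm\"uller representative of $b$. Then $\omega=dx/(x-\zeta)-dx/x$. Take $\eta=dx$. The disk of $P_0$ contributes nothing to Theorem~\ref{thm:res}. At $P_1$, with $t=x-b$, the coefficient of $t^{-1}$ in $G_z$ is $b-\zeta$. At infinity, with $t=1/x$, we have $G_z=\log(1-\zeta/x)$, which contributes $\zeta$. The sum is $b$, as it should be.

\subsection{An elliptic curve}

Let $X$ be given by $y^2=f(x)=x^3-x+1$, with $p=3$, $P_0=(1,-1)$ and $P_1=(1,1)$. Write $f(x^3)=f(x)^3+3f_1(x)$, and define $U$ by $\psi(h(x)\,dx)=U(h)\,dx$. Expanding $\phi(y)/y$ gives
\[
\psi\Bigl(h\,\frac{dx}{y}\Bigr)\equiv\Bigl(U(hf)-3\,\frac{U(hf_1f)}{f}\Bigr)\frac{dx}{y}\pmod 9 .
\]
For $h_0=x/(x-1)$, we find $U(h_0f)=h_0$ and $U(h_0f_1f)\equiv x^2-1\bmod 3$. The next digit $h_1$ must satisfy $h_1-U(h_1f)\equiv(1-x^2)/f\bmod3$, so $h_1=(1-x^2)/f-1$. Hence
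\[
\omega\equiv\Bigl(\frac{x}{x-1}-3+\frac{3(1-x^2)}{f}\Bigr)\frac{dx}{y}\pmod 9 .
\]
Take $\eta=dx/y$. For this approximation to $\omega$, only the points $(\rho,0)$ with $f(\rho)=0$ contribute. With $t=y$ there, the sum of residues is
\[
-12\sum_\rho\frac{1-\rho^2}{f'(\rho)^2}\equiv6\pmod 9 .
\]
We can check this with the group law. We have $\#J(\FF_3)=7$ and $7P_1=(-11/9,-17/27)$, where the formal parameter $-x/y$ equals $-33/17$. Therefore
\[
\int_{P_0}^{P_1}\frac{dx}{y}\equiv\frac47\cdot\Bigl(-\frac{33}{17}\Bigr)\equiv6\pmod 9 .
\]

\end{document}
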